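\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surfaces with prescribed fundamental group]
{Surfaces of general type with $p_g=0$ and prescribed abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoothings of two elliptic ruled surfaces glued along a curve of genus two
are studied. It is proved that $\Z/k$ is the fundamental group of a surface
with ample canonical class, $p_g=0$, and $K^2=4$ for every $k\leq 24$, and of
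such a surface with $K^2=3$ for every $k\leq 14$. Every abelian group of order
at most $23$ with two generators is shown to be the fundamental group of a
minimal surface of general type with $p_g=0$ and $K^2=4$. A numerical
Campedelli surface with topological fundamental group $\Z/6$ is obtained as
well; together with known examples, it answers a question of Bauer, Catanese,
and Pignatelli.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Minimal complex surfaces of general type with $p_g=0$ form finitely many
families, so only finitely many groups occur as their fundamental groups. The
survey \cite{BCP} asks which groups these are for each value of $K^2$. The
answer is unknown, and the examples have been collected by several different
methods: coverings, quotients of products of curves \cite{BCGP}, \cite{BP},
\cite{Fra}, quotients of fake projective planes and fake quadrics (see
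\cite{BCP}, \cite{Sz}), and $\mathbb Q$-Gorenstein smoothings of rational
surfaces \cite{LP}, \cite{PPS}. For $K^2=4$ the survey records $14$ groups,
finite or infinite, and further isolated examples have appeared since. For
$K^2=3$ the quotients of fake projective planes found by Cartwright and Steger
give, among others, the cyclic groups of orders $1,2,3,4,6,7,13,14$.

In this paper we give one construction in which the fundamental group is
chosen in advance. We prove (Theorem \ref{main}) that each abelian group $G$
with at most two generators that satisfies the condition in the following
table is the topological fundamental group of a minimal surface of general type
with $p_g=0$ and the indicated $K^2$.
\[
\begin{array}{c|l|c}
K^2 & \text{condition on } G & \text{number of groups}\\ \hline
2 & |G|\leq 8,\quad\ G\not\simeq \Z/2\oplus\Z/4 & 9\\
3 & |G|\leq 14,\quad G\not\simeq \Z/3\oplus\Z/3 & 17\\
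4 & |G|\leq 24,\quad G\not\simeq \Z/2\oplus\Z/12 & 32
\end{array}
\]
If $G$ is cyclic, then the surface has ample canonical class and lies on a
component of the moduli space of the expected dimension $10-2K^2$. Some entries
of the table were known. We know of no published example with $K^2=3$ and
fundamental group $\Z/11$, or with $K^2=4$ and fundamental group $\Z/p$ for
$p=11,13,17,19,23$. We do not determine the complete list of groups for any
value of $K^2$, and we do not claim that the bounds $14$ and $24$ are the best
possible.

For $K^2=2$ it is asked in \cite{BCP} whether every group of order at most $9$,
apart from the dihedral groups of orders $6$ and $8$, is realized as the
topological, and not only as the algebraic, fundamental group. The cases left
there are $\Z/4$ and $\Z/6$. The first was settled by Frapporti \cite{Fra}.
For the second, Neves and Papadakis \cite{NP} constructed surfaces with
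algebraic fundamental group $\Z/6$. The first line of the table contains $\Z/6$,
so the answer to the question is positive.

Our surfaces are smoothings of unions $Y_1\cup_C Y_2$, where $C$ has genus two
and $Y_i$ is the symmetric square of an elliptic curve or its blowup at one
point. The closest earlier work is that of Franciosi, Pardini, and Rollenske
\cite{FPR1}, \cite{FPR2}. They glued one symmetric square to itself along a
trisection of genus two and obtained stable Godeaux surfaces, whose fundamental
groups are governed by two maps of this curve to elliptic curves. The
smoothability of these surfaces is proved in \cite{FFP}. The idea of deforming
two irregular surfaces glued along a curve of genus two is due to Schoen
\cite{Sch}. Killing the fundamental group by a twisted sum along a surface of
genus two is familiar in symplectic topology \cite{AP}, \cite{BK}; in
particular, \cite{BK} considers twisted fibre sums of a fibration with the
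invariants of Xiao's pencil of trisections \cite{X}. To reach $K^2=3$ and $4$
we use coverings of degree five. Their images in the symmetric square have one
double point, which we blow up.

Section 1 contains the construction of curves of genus two with two elliptic
coverings in a prescribed relative position. In section 2, a ruled surface is
attached to each covering. In section 3, we glue the two surfaces, calculate the
invariants of the union, and smooth it. The fundamental group is calculated in
section 4, and the resulting examples are collected in section 5.

\section{Curves of genus two with two elliptic coverings}

We call a collection of positive integers $(n_1,n_2,a,b)$ {\it admissible} if
\[
n_1,n_2\in\{3,5\},\qquad a\mid b,\qquad \gcd(a,n_1n_2)=1,\qquad
d:=n_1n_2-ab>0,
\]
and if, in addition, $a$ is odd in the case $d=1$. Such a collection is fixed
until section 5.

Let $\Lambda$ be a lattice of rank four with a unimodular alternating form
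$(\ ,\ )$ and a symplectic basis $\alpha_1,\beta_1,\alpha_2,\beta_2$, where
$(\alpha_i,\beta_i)=1$. Put
\[
\begin{array}{ll}
e_1=\alpha_1, & f_1=n_1\beta_1+a\alpha_2,\\
e_2=n_2\alpha_1+a\alpha_2+b\beta_2,\qquad & f_2=\beta_1,
\end{array}
\]
and $M_i=\Z e_i+\Z f_i$. The sublattices $M_i$ are primitive, because
$\gcd(a,n_i)=1$, and
\begin{equation}\label{quot}
\Lambda/(M_1+M_2)\simeq \Z/a\oplus\Z/b .
\end{equation}
We have
\begin{equation}\label{gram}
(e_i,f_i)=n_i,\quad (e_1,f_2)=1,\quad (e_2,f_1)=d,\quad
(e_1,e_2)=(f_1,f_2)=0 .
\end{equation}

\begin{prop}\label{curve}
There are a non-singular curve $C$ of genus two, an identification
$H_1(C,\Z)=\Lambda$ preserving the intersection form, and morphisms
$g_i:C\to E_i$ of degree $n_i$ onto elliptic curves, $i=1,2$, such that
$g_{i*}:\Lambda\to H_1(E_i,\Z)$ is surjective with kernel $M_i$.
\end{prop}

Pairs of elliptic coverings are studied in \cite{FPR2}, where the index $ab$ is
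called the twisting number and non-singular curves with twisting number $1$ are
constructed. We need to control both the non-singularity and the group
(\ref{quot}).

\begin{proof}
Choose a transcendental number $\tau$ with $\im\tau>0$ and identify
$\Lambda\otimes\mathbb R$ with $\C^2$ by
\[
e_1=(1,0),\qquad f_1=(d\tau,0),\qquad e_2=(0,1),\qquad f_2=(0,\tau).
\]
By (\ref{gram}), the alternating form becomes
\[
(z,w)=\frac{\im({}^t\overline z\,Q\,w)}{\im\tau},\qquad
Q=\begin{pmatrix} n_1/d&1\\ 1&n_2\end{pmatrix}.
\]
The matrix $Q$ is positive definite, since $\det Q=ab/d$. Thus $J=\C^2/\Lambda$
is a principally polarized abelian surface. It contains the elliptic curves
$B_i=(M_i\otimes\mathbb R)/M_i$, and the polarization has degree $n_i$ on $B_i$.

Let $\Phi:B_1\to B_2$ be the isogeny of degree $d$ with $\Phi(e_1)=e_2$ and
$\Phi(f_1)=df_2$. It is not a proper multiple of an isogeny, and the curves $B_i$
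have no complex multiplication. Hence $\Hom(B_1,B_2)=\Z\Phi$. By (\ref{gram}),
\begin{equation}\label{Phi}
(u,v)=\langle\Phi u,v\rangle\qquad\text{for } u\in M_1,\ v\in M_2,
\end{equation}
where $\langle\ ,\ \rangle$ is the intersection form of the curve $B_2$.

Suppose that $J$, with its polarization, is a product $F\times F'$ of elliptic
curves. Write the embedding of $B_i$ as $(\varphi_i,\psi_i)$, and put
$p_i=\deg\varphi_i$, $q_i=\deg\psi_i$. Then $p_i+q_i=n_i$. Both numbers are
positive, since otherwise $B_i$ would be a factor and $n_i$ would equal $1$.
It follows from (\ref{Phi}) that
$\Phi=\widehat\varphi_2\varphi_1+\widehat\psi_2\psi_1$, where the hat denotes
the dual isogeny. So
\[
\widehat\varphi_2\varphi_1=r\Phi,\qquad \widehat\psi_2\psi_1=(1-r)\Phi
\]
for an integer $r\neq0,1$. Interchanging $F$ and $F'$ if necessary, we have
$r\geq2$. Taking degrees, we get
\[
p_1p_2=r^2d,\qquad q_1q_2=(r-1)^2d .
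\]
Hence $r\leq4$, and $\frac{p_1}{q_1}\cdot\frac{p_2}{q_2}$ equals $4$, $\frac94$,
or $\frac{16}9$. Each factor belongs to the set
$\{\frac12,2,\frac14,\frac23,\frac32,4\}$, so the only possibilities are
$2\cdot2$ with $r=2$ and $\frac32\cdot\frac32$ with $r=3$. In both cases
$p_i=r$, $q_i=r-1$, and $d=1$. Since $\widehat\varphi_2\varphi_2=r$ and
$\widehat\psi_2\psi_2=r-1$, we obtain $\varphi_1=\varphi_2\Phi$ and
$\psi_1=-\psi_2\Phi$. Then $e_1-e_2=e_1-\Phi e_1\in2\Lambda$, and so $a$ is even.
This contradicts admissibility.

A principally polarized abelian surface which is not such a product is the
Jacobian of a non-singular curve $C$ of genus two, embedded as a theta divisor
\cite{W}. We take $E_i=J/B_i$ and let $g_i$ be the restriction to $C$ of the
projection. Its degree is $C\cdot B_i=n_i$, and $H_1(E_i,\Z)=\Lambda/M_i$.
\end{proof}

Let $\eta_i\neq0$ be the pull-back under $g_i$ of a holomorphic $1$-form on
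$E_i$, and let $\eta_i'\neq0$ be a holomorphic $1$-form on $C$ with
$\int_C\eta_i'\wedge\overline\eta_i=0$. Both forms are unique up to a scalar.

\begin{claim}\label{transv}
The quadratic differentials $\eta_1\eta_1'$ and $\eta_2\eta_2'$ are linearly
independent.
\end{claim}

\begin{proof}
We have $H^0(2K_C)=\Sym^2H^0(K_C)$, so a linear dependence would make $\eta_2$
proportional to $\eta_1$ or to $\eta_1'$. The forms $\eta_i,\overline\eta_i$
span the annihilator of $M_i$ in $H^1(C,\C)$. In the first case the two
annihilators coincide, which contradicts (\ref{quot}). In the second case they
are orthogonal complements of each other. Then $M_1$ is orthogonal to $M_2$,
whereas $(e_1,f_2)=1$.
\end{proof}

\section{Ruled surfaces attached to elliptic coverings}

In this section $g:C\to E$ is a morphism of degree $n\in\{3,5\}$ from a
non-singular curve of genus two onto an elliptic curve, and $\eta,\eta'$ are
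defined as above. Linear and numerical equivalence are denoted by $\sim$ and
$\equiv$, and $\Theta$ denotes the tangent sheaf.

We recall the geometry of the surface $P=\Sym^2E$ (see \cite{CC}). The map
$p:P\to E$, $\{x,y\}\mapsto x+y$, is a $\mathbb P^1$-bundle. Let $F$ be its
fibre and $D$ the numerical class of the sections $\{\{x,y\}\mid y\in E\}$,
$x\in E$. These sections cover $P$, the class $D$ is ample, and
\[
D^2=D\cdot F=1,\qquad K_P\equiv-2D+F .
\]
The map $\delta:P\to E/{\pm1}=\mathbb P^1$, $\{x,y\}\mapsto\pm(x-y)$, is an
elliptic fibration. Its only singular fibres are three double fibres
$2T_1,2T_2,2T_3$, which lie over the points of order two. By the canonical
bundle formula,
\begin{equation}\label{KP}
-K_P\sim T_1+T_2-T_3 .
\end{equation}
In particular, $-K_P\equiv T_j$ is nef.

\begin{lem}\label{lift}
There is a morphism $\varphi:C\to P$ with $p\circ\varphi=g$ and
$\deg\varphi^*(-K_P)=1$. If $n=3$, then $\varphi$ is an embedding. If $n=5$, then
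$\varphi$ is birational onto a curve with one singular point, which is a node or
an ordinary cusp.
\end{lem}

\begin{proof}
The lifts $\varphi$ of $g$ correspond to the sections of the ruled surface
$C\times_EP\to C$, and the normal bundle of such a section is
$\varphi^*\Oc(-K_P)$. So every section has non-negative self-intersection. This
number is odd, since it has the same parity for all sections and equals $n$ for
the pull-back of $D$. By Nagata's theorem \cite{Na}, a $\mathbb P^1$-bundle over
a curve of genus two has a section of self-intersection at most $2$. This
gives $\varphi$.

Since $\deg\varphi^*(-K_P)=1$, the morphism $\varphi$ is birational onto its
image $\overline C$. From $\overline C\cdot F=n$ and $\overline C\cdot K_P=-1$
we get
\[
\overline C\equiv nD-\tfrac{n-1}2F,\qquad \overline C^{\,2}=n,\qquad
p_a(\overline C)=\tfrac{n+1}2 .
\]
Thus $p_a(\overline C)-2$ equals $0$ for $n=3$ and $1$ for $n=5$.
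\end{proof}

The morphism $\delta\circ\varphi$ has degree two, so it is the hyperelliptic
map. Therefore $W_j=\varphi^*T_j$, $j=1,2,3$, are distinct Weierstrass points.
By (\ref{KP}),
\begin{equation}\label{kappa}
\kappa:=\varphi^*(-K_P)\sim W_1+W_2-W_3 .
\end{equation}
This is an even theta characteristic: $2\kappa\sim K_C$ and $h^0(C,\kappa)=0$.

If $n=3$, put $Y=P$. If $n=5$, let $\sigma:Y\to P$ be the blowup of the singular
point of $\overline C$, and let $Z$ be the exceptional curve. In both cases
$\varphi$ lifts to an embedding $C\subset Y$. We denote by $N$ the class of its
normal bundle and put $L=K_Y+C$.

\begin{claim}\label{block}
We have $N\sim K_C+\kappa$ if $n=3$, and $Z|_C\sim K_C$, $N\sim\kappa$ if $n=5$.
In both cases
\[
C^2=6-n,\qquad L^2=\tfrac{n-1}2,
\]
and $L$ is ample.
\end{claim}

\begin{proof}
For $n=3$ this follows from the adjunction formula and from $L\equiv D$.

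Let $n=5$. The divisor $Z|_C$ has degree two and is the scheme-theoretic preimage
of a point of $P$. Hence it is a fibre of $\delta\circ\varphi$, and
$Z|_C\sim K_C$. By adjunction, $N\sim K_C+\kappa-Z|_C\sim\kappa$. Next,
\[
L\equiv\sigma^*(3D-F)-Z\equiv(\sigma^*D-Z)+\sigma^*(-K_P),
\]
so $L^2=2$. The class $\sigma^*D-Z$ is represented by an irreducible curve of
square zero. Hence $L$ is nef. Suppose that $L\cdot\Gamma=0$ for an irreducible
curve $\Gamma$. Since $L\cdot C=2$, we have $\Gamma\neq C$, and thus
$K_Y\cdot\Gamma\leq0$. By the Hodge index theorem, $\Gamma^2<0$. So $\Gamma$ is a
rational curve with negative square, and it must be a component of the singular
fibre of $Y\to E$. But $L\cdot Z=1$ and $L\cdot(\sigma^*F-Z)=2$. Therefore $L$ is
ample.
\end{proof}

\begin{prop}\label{log}
We have $H^2(Y,\Theta_Y(-\log C))=0$. The restriction map
\[
H^1(Y,\Theta_Y(-\log C))\to H^1(C,\Theta_C)
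\]
is injective, and its image is the plane annihilated by
$\eta\eta'\in H^0(C,2K_C)$.
\end{prop}

\begin{proof}
Let $\vartheta$ be the pull-back to $Y$ of a non-zero holomorphic $1$-form on
$E$, normalized by $\vartheta|_C=\eta$. If $n=3$, it has no zeros. If $n=5$, it
has one simple zero, at the node $o\in Z$ of the singular fibre. Let $\mathcal I$
be the ideal sheaf of the zeros. The Koszul complex of $\vartheta$ gives the
exact sequence
\begin{equation}\label{koszul}
0\to\Oc_Y(L)\to\Omega^1_Y(L)\to\mathcal I\otimes\Oc_Y(K_Y+L)\to0 .
\end{equation}
The divisor $C$ is nef and big, and $L$ is ample. By the Kodaira--Ramanujam
vanishing theorem, $L=K_Y+C$ and $K_Y+L$ have no higher cohomology. Since
$\chi(\Oc_Y)=0$, the Riemann--Roch theorem gives
\[
h^0(L)=1,\qquad h^0(K_Y+L)=L^2-1 .
\]

Let us show that the last sheaf in (\ref{koszul}) has no cohomology. For $n=3$
this is now clear. For $n=5$ we must check that the unique divisor in $|2K_Y+C|$
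does not pass through $o$. Its intersection number with $Z$ is zero, so
otherwise it would contain $Z$. The residual divisor belongs to $|2K_Y+C-Z|$,
and by Claim \ref{block}
\[
(2K_Y+C-Z)|_C\sim2K_C-N-K_C\sim\kappa .
\]
As $h^0(\kappa)=0$, the residual divisor contains $C$. Then $2K_Y-Z$ is
effective, which is impossible on a ruled surface.

Consequently $H^1(\Omega^1_Y(L))=0$, and $H^0(\Omega^1_Y(L))$ is spanned by
$\vartheta\otimes\psi$, where $\psi$ is a generator of $H^0(K_Y+C)$. By Serre
duality, $h^1(\Theta_Y(-C))=0$ and $h^2(\Theta_Y(-C))=1$. The sequence
\[
0\to\Theta_Y(-C)\to\Theta_Y(-\log C)\to\Theta_C\to0
\]
therefore yields
\begin{multline*}
0\to H^1(\Theta_Y(-\log C))\to H^1(\Theta_C)\\
\stackrel{\partial}{\to}H^2(\Theta_Y(-C))\to H^2(\Theta_Y(-\log C))\to0 .
\end{multline*}
The map dual to $\partial$ is the restriction
$H^0(\Omega^1_Y(K_Y+C))\to H^0(2K_C)$, which sends $\vartheta\otimes\psi$ to
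$\eta\cdot\operatorname{Res}\psi$. The residue is non-zero, because $p_g(Y)=0$.
It lies in the kernel of $H^0(K_C)\to H^1(K_Y)$, that is, it annihilates the
image of $H^1(\Oc_Y)$ in $H^1(\Oc_C)$. This image is spanned by
$\overline\eta$. Hence $\operatorname{Res}\psi$ is a non-zero multiple of
$\eta'$. So $\partial$ is surjective, and its kernel is the annihilator of
$\eta\eta'$.
\end{proof}

\section{Calculation of the invariants and smoothing}

Let $C,g_1,g_2$ be given by Proposition \ref{curve}. We apply section 2 to each
$g_i$ and mark the resulting objects by the index $i$. Let
\[
X=Y_1\cup_CY_2
\]
be the surface with normal crossings obtained by identifying the two copies of
$C$. Its dualizing sheaf is invertible and restricts to $\Oc(L_i)$ on $Y_i$, so
it is ample. By Claim \ref{block},
\begin{equation}\label{inv}
\begin{array}{l}
K_X^2=L_1^2+L_2^2=\frac12(n_1+n_2)-1,\\[3pt]
\chi(\Oc_X)=\chi(\Oc_{Y_1})+\chi(\Oc_{Y_2})-\chi(\Oc_C)=1 .
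\end{array}
\end{equation}

We use the following standard facts (see \cite{Fr}, \cite{Pa}). The sheaf
$\Theta_X=\mathcal Hom(\Omega^1_X,\Oc_X)$ fits into the exact sequence
\begin{equation}\label{TX}
0\to\Theta_X\to\Theta_{Y_1}(-\log C)\oplus\Theta_{Y_2}(-\log C)\to\Theta_C\to0 .
\end{equation}
The sheaf $\mathcal T^1=\mathcal Ext^1(\Omega^1_X,\Oc_X)$ is the line bundle
$\Oc_C(N_1+N_2)$, and the higher $\mathcal Ext$ sheaves vanish. The base
$\Def(X)$ of the semi-universal deformation is a germ of an analytic subspace of
$\Ext^1(\Omega^1_X,\Oc_X)$, defined by at most $\dim\Ext^2(\Omega^1_X,\Oc_X)$
equations. In our case
\[
m:=\deg\mathcal T^1=12-n_1-n_2=10-2K_X^2\geq2 .
\]

\begin{lem}\label{def}
We have $h^1(\Theta_X)=1$ and $H^2(\Theta_X)=0$. There is an exact sequence
\[
0\to H^1(\Theta_X)\to\Ext^1(\Omega^1_X,\Oc_X)\to H^0(C,\mathcal T^1)\to0,
\]
and $\Ext^2(\Omega^1_X,\Oc_X)\simeq H^1(C,\mathcal T^1)$. In particular,
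$\dim\Def(X)\geq m$.
\end{lem}

\begin{proof}
By Proposition \ref{log} and Claim \ref{transv}, the spaces
$H^1(\Theta_{Y_i}(-\log C))$ embed as two distinct planes in the
three-dimensional space $H^1(\Theta_C)$, and $H^2(\Theta_{Y_i}(-\log C))=0$.
Since $H^0(\Theta_C)=0$, the first assertion follows from (\ref{TX}). The second
then follows from the local-to-global spectral sequence for $\Ext$. Finally,
$\dim\Def(X)\geq1+\chi(\mathcal T^1)=m$.
\end{proof}

The tangent cone of $\Def(X)$ has dimension at least two. So it contains a
vector $v$ outside the line $H^1(\Theta_X)$. Let
$s\in H^0(C,\mathcal T^1)$ be the image of $v$; it is non-zero. Choose a
holomorphic arc in $\Def(X)$ of the form
\[
t\mapsto t^rv+O(t^{r+1}),\qquad r\geq1 .
\]
Such an arc is obtained from a curve on the blowup of $\Def(X)$ at the origin
which passes through the point $[v]$ and is not contained in the exceptional
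divisor. Let $\mathcal X\to\Delta$ be the induced family over a small disc, and
denote its fibres by $X_t$.

This family is trivial modulo $t^r$. Near a point of $C$ choose coordinates in
which $X=\{xy=0\}\subset\C^3$ and $Y_1=\{x=0\}$, with third coordinate $z$. Then
$\mathcal X$ has a local equation $xy=t^rh(x,y,z,t)$. By the Morse lemma with
parameters $z,t$, a change of $x,y$ that is the identity modulo $t^r$ brings it
to the form
\begin{equation}\label{local}
xy=t^rf(z,t),
\end{equation}
where $f(z,0)=h(0,0,z,0)$ is the local expression of the section $s$.

\begin{prop}\label{smooth}
For small $t\neq0$ the surface $X_t$ has at most singular points of type $A$,
and it is non-singular if the zeros of $s$ are simple. Its minimal resolution
$S$ is a minimal surface of general type with
\[
K_S^2=\tfrac12(n_1+n_2)-1,\qquad\chi(\Oc_S)=1 .
\]
\end{prop}

\begin{proof}
The first assertion follows from (\ref{local}), since $f(z,0)$ is not
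identically zero. The surface $X_t$ is connected, because $h^0(\Oc_X)=1$. Its
canonical class is ample, because ampleness is an open condition. Hence $X_t$ is
the canonical model of $S$. The numbers $K^2$ and $\chi$ are constant in the
family and do not change under the resolution, so they are given by (\ref{inv}).
\end{proof}

\begin{prop}\label{unobs}
Assume that $(n_1,n_2)\neq(5,5)$ or that $a$ is odd. Then the family can be
chosen so that $K_S$ is ample and $H^2(S,\Theta_S)=0$.
\end{prop}

\begin{proof}
It is enough to show that $H^1(\mathcal T^1)=0$ and that $\mathcal T^1$ has a
section $s$ with simple zeros. Indeed, $\Def(X)$ is then non-singular by Lemma
\ref{def}, so any lift of $s$ can be taken as $v$. We get $S=X_t$, and
$H^2(\Theta_S)=0$ by the semicontinuity of $\dim\Ext^2(\Omega^1,\Oc)$ in a flat
family of reduced local complete intersections.

If $(n_1,n_2)\neq(5,5)$, then $m\geq4$, so $\mathcal T^1$ is non-special and has
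no base points.

Let $n_1=n_2=5$. Then $\mathcal T^1$ has class
$\kappa_1+\kappa_2\sim K_C+(\kappa_2-\kappa_1)$. If $\kappa_1\not\sim\kappa_2$,
their difference is a point of order two. In this case the class is the sum of
two distinct Weierstrass points, and it has both required properties.

Suppose that $\kappa_1\sim\kappa_2$. By (\ref{kappa}), the two triples of
Weierstrass points are equal or complementary. The classes $T_j-T_l$ have order
two and so come from the base elliptic curve. Hence the differences of the
points of the $i$-th triple form the subgroup $g_i^*\Pic(E_i)[2]$. This is the
annihilator of $M_i$ in $\Pic(C)[2]=\Hom(\Lambda,\Z/2)$. If the triples are
equal, then $M_1$ and $M_2$ coincide modulo $2$, and $a$ is even by (\ref{quot}).
If they are complementary, then the two subgroups are orthogonal complements
for the Weil pairing. Then $M_1$ and $M_2$ are orthogonal modulo $2$, which
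contradicts $(e_1,f_2)=1$.
\end{proof}

\section{Fundamental group calculation}

\begin{prop}\label{pi}
The surface $S$ of Proposition \ref{smooth} has
$\pi_1(S)\simeq\Z/a\oplus\Z/b$.
\end{prop}

\begin{proof}
We first pass to a semistable family. Since $\mathcal X$ is trivial modulo $t^r$,
it contains the subspace $Y_1\times\operatorname{Spec}\C[t]/(t^r)$. In the
coordinates (\ref{local}) its ideal is $(x,t^r)$. Let us blow it up. This changes
nothing outside $C$, and over a neighbourhood of a point of $C$ we get two
charts:
\[
\begin{array}{lll}
{\rm (I)} & x=t^ru, & uy=f(z,t);\\
{\rm (II)} & y=wf(z,t),\quad & xw=t^r .
\end{array}
\]
The new central fibre is $Y_1'\cup_CY_2$, where $Y_1'$ is the blowup of $Y_1$
along the zero scheme of $s$. The double curve is $\{x=w=0\}$ in chart (II).
The surface $Y_1'$ has at most singular points of type $A$, and they do not lie
on the double curve. Since $m>0$, the section $s$ has a zero. Chart (II) shows
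that the exceptional rational curve over this zero meets $C$ transversally at
one point.

After a finite base change the singular points of type $A$ admit a simultaneous
resolution \cite{Br}. Along $C$ the family then has an equation $xw=t^{r'}$, and
we resolve it by repeatedly blowing up the singular curve. The result is a
semistable family with general fibre $S$. Its central fibre is a chain
\[
\widetilde Y_1\cup R_1\cup\dots\cup R_{r'-1}\cup Y_2 .
\]
Here $\widetilde Y_1$ is the minimal resolution of $Y_1'$, and each $R_j$ is a
$\mathbb P^1$-bundle over $C$ which meets its neighbours in two disjoint
sections.

The general fibre of a semistable family without triple points is obtained by
removing tubular neighbourhoods of the double curves from the components and
gluing the boundary circle bundles fibrewise (see \cite{Cl}). Each $R_j$
contributes the product of a circle bundle and a segment. So, topologically,
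\[
S=U_1\cup_\Sigma U_2,
\]
where $U_1$ and $U_2$ are the complements of tubular neighbourhoods of $C$ in
$\widetilde Y_1$ and $Y_2$, and $\Sigma$ is a circle bundle over $C$. By the van
Kampen theorem, $\pi_1(S)$ is the pushout of
$\pi_1(U_1)\leftarrow\pi_1(\Sigma)\to\pi_1(U_2)$.

Let $\mu$ be a fibre of $\Sigma\to C$. The exceptional curve found above gives a
disc in $U_1$ bounded by $\mu$. Hence $\mu$ is trivial in $\pi_1(S)$, and the
pushout does not change if all three groups are divided by the normal closure of
$\mu$. The quotients are
\[
\pi_1(\widetilde Y_1)=\pi_1(E_1),\qquad\pi_1(C),\qquad\pi_1(Y_2)=\pi_1(E_2),
\]
and the maps between them are induced by $g_1$ and $g_2$. By Proposition
\ref{curve}, these are the natural surjections $\pi_1(C)\to\Lambda/M_i$. Their
pushout is $\Lambda/(M_1+M_2)$, and it remains to apply (\ref{quot}).
\end{proof}

\begin{cor}\label{pg}
We have $p_g(S)=q(S)=0$.
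\end{cor}

\begin{proof}
The group $\pi_1(S)$ is finite, so $q(S)=0$, and $\chi(\Oc_S)=1$.
\end{proof}

\section{Examples}

\begin{thm}\label{main}
Let $G$ be a finite abelian group with at most two generators, and let
$c\in\{2,3,4\}$. Assume that one of the following conditions holds:
\begin{itemize}
\item[(i)] $c=2$, $|G|\leq8$, and $G\not\simeq\Z/2\oplus\Z/4$;
\item[(ii)] $c=3$, $|G|\leq14$, and $G\not\simeq\Z/3\oplus\Z/3$;
\item[(iii)] $c=4$, $|G|\leq24$, and $G\not\simeq\Z/2\oplus\Z/12$.
\end{itemize}
Then there is a minimal surface $S$ of general type with
\[
p_g(S)=0,\qquad K_S^2=c,\qquad\pi_1(S)\simeq G .
\]
If $c\leq3$, or if the $2$-primary part of $G$ is cyclic, then $S$ can be chosen
so that $K_S$ is ample and the Kuranishi space of $S$ is non-singular of
dimension $10-2c$.
\end{thm}

\begin{proof}
Write $G=\Z/a\oplus\Z/b$ with $a\mid b$. In the three cases take
$(n_1,n_2)=(3,3)$, $(3,5)$, and $(5,5)$, respectively. Then $ab<n_1n_2$. Since
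$a^2\leq ab$, the condition $\gcd(a,n_1n_2)=1$ can fail only for
$(n_1,n_2)=(3,5)$ and $a=b=3$. The equality $d=1$ with $a$ even occurs only for
the collections $(3,3,2,4)$ and $(5,5,2,12)$. These are the three excluded groups,
so $(n_1,n_2,a,b)$ is admissible. The first assertion now follows from
Propositions \ref{smooth} and \ref{pi} and Corollary \ref{pg}. The second follows
from Proposition \ref{unobs}, since $H^0(\Theta_S)=0$ and
$\chi(\Theta_S)=2K_S^2-10$.
\end{proof}

\noindent{\bf 5.1.} {\it Numerical Campedelli surfaces.} The collections
$(3,3,1,k)$ give the groups $\Z/k$, $k\leq8$, and $(3,3,2,2)$ gives $(\Z/2)^2$.
Both components of $X$ are symmetric squares of elliptic curves.

\begin{cor}
Every group of order at most $9$, other than the dihedral groups of orders $6$
and $8$, is the topological fundamental group of a minimal surface of general
type with $p_g=0$ and $K^2=2$.
\end{cor}

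\begin{proof}
Such a group of order at most $7$ is covered by Theorem \ref{main} (i). For
orders $8$ and $9$ the examples are known; see \cite[Table 1]{BCP}.
\end{proof}

\noindent{\bf 5.2.} {\it Surfaces with $K^2=3$.} For $(n_1,n_2)=(3,5)$ we obtain
the groups
\[
\Z/k\quad(1\leq k\leq14),\qquad\Z/2\oplus\Z/2l\quad(1\leq l\leq3).
\]
Each of these $17$ groups occurs on a four-dimensional irreducible component of
the moduli space.

\medskip
\noindent{\bf 5.3.} {\it Surfaces with $K^2=4$.} For $(n_1,n_2)=(5,5)$ we obtain
the groups
\[
\begin{array}{c}
\Z/k\quad(1\leq k\leq24),\qquad\Z/2\oplus\Z/2l\quad(1\leq l\leq5),\\[3pt]
\Z/3\oplus\Z/3,\qquad\Z/3\oplus\Z/6,\qquad\Z/4\oplus\Z/4 .
\end{array}
\]
The fundamental group is constant on a connected component of the moduli space,
and for our surfaces it coincides with $H_1(S,\Z)$. This gives the last
statement.

\begin{cor}
The moduli space of surfaces of general type with $p_g=0$ and $K^2=4$ has at
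least $32$ connected components consisting of surfaces with finite abelian
fundamental group. For every $k\leq24$ it has a two-dimensional irreducible
component whose surfaces have torsion group $\Z/k$. \qed
\end{cor}

\end{document}
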